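\documentclass[a4paper,oneside,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate,geometry}
\usepackage[colorlinks]{hyperref}

\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\M{\mathbb M}
\newcommand\He{\mathbb H}
\renewcommand\S{\mathbb S}
\newcommand\OO{\mathcal O}
\newcommand\ov\overline
\DeclareMathOperator\pz{pz}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\sgn{sgn}
\DeclareMathOperator\diag{diag}
\DeclareMathOperator\adj{adj}
\DeclareMathOperator\dv{div}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{proposition}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{definition}[theo]{Definition}
\newtheorem{notation}[theo]{Notation}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exar}[theo]{Example}

\begin{document}

\title{The Lax conjecture for matrix convex sets}
\author{Claude}
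\date{Autonomous unpublished manuscript}

\begin{abstract}
In general a hyperbolic polynomial is not a determinant and its cone is not a spectrahedron. We show that both conclusions can be recovered from a hyperbolic extension of the polynomial to matrices whose size depends neither on the degree nor on the number of variables. The main results are
\begin{itemize}
\item A corrected generalized Lax conjecture: if the factors of the polynomial have multiplicity at most $r$, an extension to matrices of size $4(r^2+1)$ makes the cone a spectrahedron.
\item A Helton--Vinnikov theorem in any number of variables: an irreducible hyperbolic polynomial has a definite Hermitian determinantal representation if and only if it extends to $6\times6$ matrices. For hypersurfaces with rational singularities $2\times2$ matrices suffice.
\item A characterization of free spectrahedra as the matrix convex sets with finite projection number whose homogenized levels are hyperbolicity cones.
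\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Summary of the main results}

Let $A_1,\dots,A_g$ be Hermitian $d\times d$ matrices and
\[
L_A(X)=I\otimes X_0-A_1\otimes X_1-\dots-A_g\otimes X_g .
\]
On tuples of $n\times n$ matrices the polynomial $F=\det L_A$ has two properties that can be stated without the pencil. It satisfies $F(PXQ)=\det(PQ)^dF(X)$, and it is hyperbolic on Hermitian tuples. We call any polynomial with these two properties \emph{matrix hyperbolic of level $n$}. It induces an ordinary hyperbolic polynomial $h=F_1$ on scalar tuples, and we say that $h$ \emph{extends to level $n$}. Such polynomials arise whenever the $n$-th homogenized level of a matrix convex set is a hyperbolicity cone (Proposition~\ref{geom}). We prove the following.

\begin{itemize}
\item Suppose that the irreducible factors of $h$ have multiplicity at most $r$ and that $h$ extends to level $4(r^2+1)$. Then the hyperbolicity cone of $h$ is a spectrahedron. Every spectrahedral cone with nonempty interior arises in this way (Theorem~\ref{main}).
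\item An irreducible hyperbolic polynomial is of the form $\det L_A$ if and only if it extends to level $6$ (Theorem~\ref{six}). Thus an extension to level $6$ produces extensions to all levels.
\item If the hypersurface $h=0$ has at most rational singularities, then level $2$ suffices (Theorem~\ref{two}). This is optimal, since level $1$ is just hyperbolicity.
\item A closed matrix convex set with $0$ in its interior is a free spectrahedron if and only if, for some $k$, its projection number is at most $k$ and its homogenized level $2k$ is a hyperbolicity cone (Theorem~\ref{free}). Here nothing is assumed about degrees or multiplicities.
\end{itemize}

\subsection{Motivation and earlier work}

Helton and Vinnikov proved that every hyperbolic form in three variables has a definite determinantal representation \cite{HV}, which settled a conjecture of Lax \cite{LPR}. In more variables this fails, even for powers of the form \cite{B}. The generalized Lax conjecture asked only that the hyperbolicity cone be a spectrahedron. Kummer and Netzer established it for strictly hyperbolic forms \cite{KN}, but it is false in general \cite{O1,O2}. This leaves the question of what a determinant has that a hyperbolic polynomial lacks.

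Free convexity suggests an answer: a pencil can be evaluated on matrices. Helton and McCullough showed that a matrix convex set defined by a noncommutative polynomial inequality is a free spectrahedron \cite{HM}. Their hypothesis supplies a noncommutative formula valid in all sizes. Kriel \cite[Section 8]{K} dropped the formula. He considered sequences of commutative real zero polynomials, one for each matrix size, asked when they come from a pencil, and studied their relation to the projection number. We answer this question in the homogeneous setting, using a single member of the sequence. Our hypothesis is stronger than his in one respect, since we require hyperbolicity with a matrix variable $X_0$ and not only for $X_0=I$. On the other hand, compatibility with direct sums becomes a consequence.

Several tools are borrowed. Lemma~\ref{frob} is a local form of the Frobenius identity behind trace identities and pseudocharacters \cite{P,T,C}. In that theory the length of the identity is governed by the dimension of the representation. Here it is governed by the multiplicity of a zero, and this is what removes the degree from our bounds. Determinantal representations are obtained by Dixon's method \cite{D,PV}. Pencils formed from the coefficient matrices of biforms appear in \cite{KN}. The case $k=1$ of Theorem~\ref{free} is closely related to the theorem of Fritz, Netzer and Thom that the largest operator system over a cone is a free spectrahedron only for polyhedral cones \cite{FNT}. Theorem~\ref{two} is similar in spirit to Hanche-Olsen's theorem that a JB-algebra admitting a tensor product with the $2\times 2$ matrices comes from a $C^*$-algebra \cite{HO}.

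\subsection{Notation and definitions}

\begin{notation}
Let $\M(n)=(\C^{n\times n})^{g+1}$ and let $\He(n)\subseteq\M(n)$ be the real subspace of Hermitian tuples. We also read $X=(X_0,\dots,X_g)\in\M(n)$ as an $n\times n$ matrix with entries in $\C^{g+1}$. Put $e=(1,0,\dots,0)$. For a scalar matrix $U$ put $Ue=(U,0,\dots,0)$, and let $E=E_n=I_ne$.

A form $h$ on a real vector space with a distinguished point $e$ is \textbf{hyperbolic} if $h(e)=1$ and $t\mapsto h(x+te)$ has only real roots for every real $x$. Its \textbf{hyperbolicity cone} is
\[
K(h)=\{x \mid h(x+te)\neq0\text{ for all }t>0\}.
\]
We write $h'=\partial_eh$. The complex irreducible factors of $h$, normalized to have value $1$ at $e$, are hyperbolic and hence real. Let $h_0$ be the product of the distinct ones. A complex point $p$ is a \textbf{regular zero} if $h_0(p)=0\neq h_0'(p)$. A real point $x$ is \textbf{general} if $h_0(x+te)$ has no multiple root.

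As in \cite{K}, $\S^g(n)$ is the space of Hermitian $g$-tuples of size $n$. Let $S\subseteq\S^g$ be closed and matrix convex with $0$ in its interior. Its polar
\[
S^\circ=\{A\mid L_A(I,X)\succeq0\text{ for all }X\in S\}
\]
is matrix convex with compact levels. The \textbf{homogenized levels} of $S$ are the cones
\[
C_S(n)=\{X\in\He(n)\mid L_A(X)\succeq0\text{ for all }A\in S^\circ\}.
\]
They have $E$ as an interior point, and by the bipolar theorem their slice $X_0=I$ is $S$. The \textbf{projection number} $\pz(S)$ is at most $k$ if membership in $S$ can be tested on compressions of size at most $k$. Equivalently, the tuples $A\in S^\circ(k)$ suffice in the definition of $C_S$ \cite[Section 3]{K}. If a single $A$ suffices, $S$ is a \textbf{free spectrahedron}.
\end{notation}

\begin{definition}
A polynomial $F$ on $\M(n)$ is \textbf{matrix hyperbolic} of level $n$ and weight $d$ if
\[
F(PXQ)=\det(PQ)^dF(X)\qquad(P,Q\in\C^{n\times n})
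\]
and its restriction to $\He(n)$ is hyperbolic with respect to $E_n$. For $k\leq n$ put $F_k(Y)=F(Y\oplus E_{n-k})$. A form $h$ on $\R^{g+1}$ \textbf{extends to level $n$} if $h=F_1$ for such an $F$.
\end{definition}

Since $F$ is real on $\He(n)$, we have $F(X^*)=\ov{F(X)}$.

\subsection{Guide to the paper}

Section~\ref{s2} relates the levels of a matrix hyperbolic polynomial to each other and to matrix convex sets. In Section~\ref{s3} we extract from $F$ functions that behave like traces of products of resolvents of a pencil. Section~\ref{s4} uses them to construct a pencil for the cone, and Section~\ref{s5} to construct determinantal representations. Section~\ref{s6} treats the projection number and depends only on Section~\ref{s2}. Section~\ref{s7} contains examples and the questions we leave open.

\subsection{Facts on hyperbolic polynomials}

Let $h$ be hyperbolic. We use the following known results.
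\begin{enumerate}[(H1)]
\item \cite{G} $K(h)$ is a closed convex cone with $e$ in its interior. Up to normalization, $h$ is hyperbolic with the same cone with respect to each interior point $a$. In particular $h(x+ia)\neq0$ for real $x$.
\item \cite[Lemma 3.42]{ABG} For real $p$ write $h(p+tx)=t^mh_p(x)+O(t^{m+1})$ with $h_p\neq0$. The \textbf{localization} $h_p$ satisfies $h_p(e)\neq0$, it is hyperbolic after normalization, and $K(h)+\R p\subseteq K(h_p)$.
\item \cite{KPV} For $a,b\in K(h)$ we have $\partial_a\partial_b\log|h|\leq0$ at all real points where $h\neq0$.
\item \cite{R} Let $\varphi(s,\mu)$ be a polynomial which is monic in $s$ and real-rooted in $s$ for each real $\mu$. Then its roots can be chosen as analytic functions of $\mu$ near $0$.
\item Let $q$ be an irreducible factor of $h$ and let $u$ be a polynomial not divisible by $q$. Then the real zeros $z$ of $q$ which are general and satisfy $u(z)\neq0$ are dense among all real zeros of $q$.
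\end{enumerate}
For (H5), note that the discriminant of $h_0$ and the resultant of $q$ and $u$ in the direction $e$ are nonzero polynomials, and that roots vary continuously.

\section{Matrix hyperbolic polynomials and their levels}\label{s2}

\begin{lemma}\label{split}
Let $P(y,z)$ be hyperbolic with respect to $(e_1,e_2)$ and homogeneous in $y$ and in $z$ separately. Then $P(y,z)=P(y,e_2)P(e_1,z)$.
\end{lemma}

\begin{proof}
By bihomogeneity the points $(ae_1,be_2)$ with $a,b>0$ are interior to $K(P)$. Fix real $y,z$ and put $\varphi(s,t)=P(y+se_1,z+te_2)$. By (H1), $\varphi$ has no zero with $s$ and $t$ in the upper half plane. Negating one argument of $P$ changes at most its sign. So $\varphi$ has no zero with $s$ and $t$ both nonreal.

An irreducible factor of $\varphi$ involving both variables would define a curve on which $s$ and $t$ are nonconstant. By the open mapping theorem this curve has a point with both coordinates nonreal. Hence $\varphi(s,t)=\varphi_1(s)\varphi_2(t)$. The leading coefficients of $\varphi$ with respect to $t$ and $s$ are the monic polynomials $P(y+se_1,e_2)$ and $P(e_1,z+te_2)$. Thus $\varphi$ is their product.
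\end{proof}

\begin{proposition}\label{mult}
Let $F$ be matrix hyperbolic of level $n$ and weight $d$. Then each $F_k$ is matrix hyperbolic of weight $d$. For $Y\in\M(k)$ and $Z\in\M(l)$ with $k+l\leq n$,
\[
F_{k+l}\begin{pmatrix}Y&*\\0&Z\end{pmatrix}=F_k(Y)F_l(Z).
\]
\end{proposition}

\begin{proof}
Conjugation by $\diag(tI,I)$ with $t\to0$ shows that the corner is irrelevant. For $k+l=n$ apply Lemma~\ref{split} to $F(Y\oplus Z)$ and use invariance under permutations. The identity extends from Hermitian to arbitrary tuples, and it shows that $F_k$ is hyperbolic. The transformation rule for $F_k$ is clear. For $k+l<n$ apply this to $F_{k+l}$.
\end{proof}

\begin{rem}\label{regroup}
(a) The group $GL_n\times GL_n$ is connected, so it preserves each irreducible factor of $F$ up to a character. Hence each normalized irreducible factor of $F$ is matrix hyperbolic of positive weight. Consequently, if the factors of $F_1$ have multiplicity at most $r$, so do those of every $F_k$. If $F_1$ is irreducible, so is every $F_k$.

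(b) Write $\M(km)=\C^{m\times m}\otimes\M(k)$ and replace $(\R^{g+1},e)$ by $(\He(k),E_k)$. Then $F_{km}$ is an extension of $F_k$ to level $m$.
\end{rem}

\begin{proposition}\label{geom}
Let $S$ be closed and matrix convex with $0$ in its interior. Suppose that $C_S(n)$ is a hyperbolicity cone, and let $F$ be the hyperbolic polynomial of least degree defining it. Then $F$ is matrix hyperbolic and $K(F_k)=C_S(k)$ for $k\leq n$.
\end{proposition}

\begin{proof}
The polynomial of least degree is unique up to a scalar \cite[Lemma 2.1]{HV}. The cone is invariant under $X\mapsto V^*XV$ for invertible $V$. Hence $F(V^*XV)=\chi(V)F(X)$ for a character $\chi$, which is trivial on $SL_n(\C)$. Testing scalar matrices gives $\chi(V)=|\det V|^{2d}$ with $d=\deg(F)/n$. The number $d$ is an integer, because $F(Ue)=(\det U)^d$ for $U\succ0$. In a polynomial identity, $V^*$ and $V$ may be replaced by independent matrices. So $F$ is matrix hyperbolic.

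Finally, $Y\in C_S(k)$ if and only if $Y\oplus E\in C_S(n)$. By Proposition~\ref{mult} this means $Y\in K(F_k)$.
\end{proof}

\section{Traces without a pencil}\label{s3}

In this section $F$ is matrix hyperbolic of level $n$ and weight $d$, and $h=F_1$.

\begin{definition}
Let $\ell\leq n$ and let $y_1,\dots,y_\ell\in\C^{g+1}$ with $h(y_i)\neq0$. For $\Lambda\in\C^{\ell\times\ell}$ put
\[
\Phi(\Lambda)=\frac{F_\ell(\diag(y_1,\dots,y_\ell)-\Lambda e)}{h(y_1)\cdots h(y_\ell)} .
\]
Define $-\tau(y_1,\dots,y_\ell)$ to be the coefficient of $\Lambda_{12}\Lambda_{23}\cdots\Lambda_{\ell1}$ in $\Phi$.
\end{definition}

If $F=\det L_A$, then $\tau(y_1,\dots,y_\ell)=\tr(L_A(y_1)^{-1}\cdots L_A(y_\ell)^{-1})$. In general $\tau(y)=h'(y)/h(y)$, the function $\tau$ is invariant under cyclic shifts, and
\begin{equation}\label{conj}
\ov{\tau(y_1,\dots,y_\ell)}=\tau(\ov y_\ell,\dots,\ov y_1).
\end{equation}
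Scaling one row shows that $\tau$ is homogeneous of degree $-1$ in each argument.

We regard the variable $\Lambda_{ij}$ as an arrow from the vertex $i$ to the vertex $j$. The polynomial $\Phi$ is invariant under conjugation by diagonal matrices. So its monomials are \emph{balanced}: each vertex has as many incoming as outgoing arrows. For a closed walk $\gamma$ let $\tau(\gamma)$ be the value of $\tau$ on the points $y_i$ in the order in which $\gamma$ visits them.

\begin{lemma}(Walk expansion)\label{walk}
Let $a_1,\dots,a_k$ be arrows, repetitions allowed, with $1\leq k\leq n$. Call $\sigma\in S_k$ admissible if $a_{\sigma(j)}$ starts where $a_j$ ends, for all $j$. Then
\begin{align*}
\partial_{a_1}\cdots\partial_{a_k}\log\Phi(0)&=-\sum_{\sigma\text{ admissible $k$-cycle}}\tau(\sigma),\\
\partial_{a_1}\cdots\partial_{a_k}\Phi(0)&=\sum_{\sigma\text{ admissible}}\ \prod_{\gamma\text{ cycle of }\sigma}(-\tau(\gamma)).
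\end{align*}
\end{lemma}

\begin{proof}
The second formula follows from the first by exponentiation. For the first we may assume that each vertex $i$ has $m_i$ incoming and $m_i$ outgoing arrows. Replace $y_i$ by $m_i$ copies of itself. This gives $\sum m_i=k\leq n$ points. Let $\widetilde\Phi$ be the associated function on the endomorphisms of $\bigoplus_i\C^{m_i}$.

If $a_j$ goes from $i$ to $i'$, take $u_j\in\C^{m_i}$ and $w_j\in\C^{m_{i'}}$. Consider
\[
\Psi=\partial_{t_1}\cdots\partial_{t_k}\log\widetilde\Phi\Big(\sum_jt_ju_jw_j^T\Big)\Big|_{t=0}.
\]
This is multilinear in the $u_j$ and $w_j$ and invariant under $\prod_iGL_{m_i}$. By the first fundamental theorem of invariant theory,
\[
\Psi=\sum_{\sigma\text{ admissible}}c_\sigma\prod_jw_j^Tu_{\sigma(j)} .
\]
To find $c_\sigma$, take the $u_j$ to be distinct unit vectors and $w_j=u_{\sigma(j)}$. The matrix is then a direct sum over the cycles of $\sigma$. By Proposition~\ref{mult}, $c_\sigma=0$ if $\sigma$ has several cycles. If $\sigma$ is one cycle, then $c_\sigma=-\tau(\sigma)$ by definition.

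Now take each $u_j$ and $w_j$ to be the first unit vector of its space. The other copies split off, so $\Psi$ is the required derivative of $\log\Phi$.
\end{proof}

In what follows, $\omega$ stands for a possibly empty string of further arguments. The total number of arguments is always at most $n$.

\begin{lemma}\label{rules}
\begin{enumerate}[(a)]
\item $\tau(e,\omega)=\tau(\omega)$ if $\omega$ is nonempty.
\item $s\,\tau(y,y+se,\omega)=\tau(y,\omega)-\tau(y+se,\omega)$.
\item $h_0(y_1)\cdots h_0(y_\ell)\,\tau(y_1,\dots,y_\ell)$ is a polynomial.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) and (b) we set all entries of $\Lambda$ outside the cycle $1\to2\to\dots\to\ell\to1$ equal to zero.

(a) Add $\Lambda_{\ell1}$ times the first row to the last row. The vertex $1$ splits off, and an arrow $\ell\to2$ of weight $\Lambda_{\ell1}\Lambda_{12}$ appears.

(b) Let $s\neq0$ and put $\Lambda_{12}=1$. The upper left $2\times 2$ block is $yI_2+Ne$, where
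\[
N=\begin{pmatrix}0&-1\\0&s\end{pmatrix},\qquad P^{-1}NP=\begin{pmatrix}0&0\\0&s\end{pmatrix}\quad\text{for}\quad P=\begin{pmatrix}1&-1/s\\0&1\end{pmatrix}.
\]
Conjugate by $P\oplus I$. The arrow which entered vertex $1$ now enters the vertices $1,2$ with factors $1,-1/s$. The arrow which left vertex $2$ now leaves them with factors $1/s,1$. Only the two balanced combinations contribute, and they give the formula.

(c) The case $\ell=1$ is clear. Let $y$ be real, $u\in\C^{\ell-1}$, and $Z\in\He(\ell-1)$ with $F_{\ell-1}(Z)\neq0$. Put
\[
\varphi(s,\mu)=F_{\ell-1}(Z)^{-1}F_\ell\begin{pmatrix}y+se&\mu u^*e\\ue&Z\end{pmatrix}.
\]
This is monic of degree $d$ in $s$, and $\varphi(s,0)=h(y+se)$. For real $\mu\neq0$, multiplying the last $\ell-1$ rows by $\mu$ makes the matrix Hermitian for real $s$. Since $e\oplus0\in K(F_\ell)$, the polynomial $\varphi(\cdot,\mu)$ is a limit of real-rooted polynomials, hence real-rooted.

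By (H4) we have $\varphi=\prod_j(s-s_j(\mu))$ with analytic $s_j$. Thus $\partial_\mu\varphi(s,0)/h(y+se)$ has only simple poles in $s$. As this holds for all real $y$, division with remainder shows that $(h/h_0)(y)$ divides
\[
\partial_\mu F_\ell\begin{pmatrix}y&\mu u^*e\\ue&Z\end{pmatrix}\Big|_{\mu=0}.
\]
By Zariski density this remains true for all $Z\in\M(\ell-1)$, and with an independent row vector in place of $u^*$. Up to sign, the polynomial $\tau(y,y_2,\dots,y_\ell)h(y)h(y_2)\cdots h(y_\ell)$ is a Taylor coefficient of this expression at $Z=\diag(y_2,\dots,y_\ell)$. So it is divisible by $(h/h_0)(y)$. The same holds for the other arguments by cyclic symmetry.
\end{proof}

For a regular zero $p$ we define the residue
\[
\tau([p],\omega)=\lim_{s\to0}s\,\tau(p+se,\omega).
\]
By Lemma~\ref{rules}(c), residues can be taken in several arguments, in any order or simultaneously. For a pencil and real $p$, the symbol $[p]$ stands for the projection onto $\ker L_A(p)$. The number $\tau([p])$ is the multiplicity in $h$ of the factor vanishing at $p$.

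Lemma~\ref{rules}(b) gives, for regular zeros $p\neq q$ with $p-q\in\C e$,
\begin{equation}\label{orth}
\tau([p],[p],\omega)=\tau([p],\omega),\qquad\tau([p],[q],\omega)=0 .
\end{equation}
Let $x$ be general, and let $q_j=x-\lambda_je$ be the distinct zeros of $h$ on $x+\R e$. The function $\tau(x+te,\omega)$ of $t$ has simple poles and vanishes at infinity. Partial fractions and homogeneity give
\begin{equation}\label{spec}
\tau(e+tx,\omega)=\sum_j\frac{\tau([q_j],\omega)}{1+t\lambda_j}.
\end{equation}

\begin{lemma}(Positivity)\label{pos}
Let $p,q$ be real regular zeros.
\begin{enumerate}[(a)]
\item If $n\geq2$, then $\tau([p],[q])\geq0$.
\item If $n\geq\max(4,m+2)$ and $y_1,\dots,y_m$ are real with $h(y_i)\neq0$, then the matrix $(\tau([p],y_i,[q],y_j))_{i,j}$ is positive semidefinite.
\end{enumerate}
\end{lemma}

\begin{proof}
(b) Take the vertices $p+ae$, $q+be$, $y_1,\dots,y_m$ with small real $a,b\neq0$. Given $\xi\in\C^m$, let $\Lambda$ be the Hermitian matrix with weight $\xi_i$ from $p+ae$ to $y_i$, weight $1$ from $y_i$ to $q+be$, and no arrows except these and their reverses. By (H3), applied to $F_{m+2}$,
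\[
\partial_a\partial_b\log\Phi(\varepsilon\Lambda)\leq0\qquad\text{for small real }\varepsilon.
\]
The only closed walks of length at most $4$ through both $p+ae$ and $q+be$ are $(p+ae,y_i,q+be,y_j)$. By Lemma~\ref{walk}, dividing by $\varepsilon^4$ and letting $\varepsilon\to0$ gives
\[
\partial_a\partial_b\sum_{i,j}\xi_i\ov\xi_j\,\tau(p+ae,y_i,q+be,y_j)\geq0 .
\]
By Lemma~\ref{rules}(c) the sum is an analytic function of $(a,b)$ divided by $ab$. Multiply the inequality by $a^2b^2$ and let $a,b\to0$.

(a) Argue in the same way with only the vertices $p+ae$ and $q+be$, joined by arrows of weight $1$, and use the coefficient of $\varepsilon^2$.
\end{proof}

The next identity expresses that the projection $[p]$ has rank at most $r$.

\begin{lemma}(Local Frobenius identity)\label{frob}
Let $p$ be a regular zero lying on a factor of multiplicity at most $r$. Let $\omega_1,\dots,\omega_{r+1}$ be strings, possibly containing residues, whose total length is at most $n-r-1$. Then
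\[
\sum_{\sigma\in S_{r+1}}\sgn(\sigma)\prod_{(i_1\dots i_k)\text{ cycle of }\sigma}\tau([p],\omega_{i_1},[p],\omega_{i_2},\dots,[p],\omega_{i_k})=0 .
\]
For $r=1$ this reads $\tau([p],\omega_1,[p],\omega_2)=\tau([p],\omega_1)\,\tau([p],\omega_2)$.
\end{lemma}

\begin{proof}
We may assume that the strings contain no residues, as these can be taken afterwards. Take one vertex $y=p+se$ and $r+1$ otherwise disjoint cycles $(y,\omega_i)$ through it. Differentiate $\Phi$ at $0$ with respect to all their arrows. By Lemma~\ref{walk} the result is, up to sign, the displayed sum with $y$ in place of $[p]$. The vertex $y$ occurs only once in $\Phi$, so the result has a pole of order at most $r$ at $s=0$. Multiply by $s^{r+1}$ and let $s\to0$.
\end{proof}

\section{A corrected generalized Lax conjecture}\label{s4}

Lemma~\ref{pos} gives positivity only on boundedly many points. A rank bound turns this into positivity on arbitrarily many.

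\begin{lemma}\label{rank}
Suppose that the factors of $h=F_1$ have multiplicity at most $r$ and that $n\geq4(r^2+1)$. Let $p,q$ be real regular zeros. Then $(y,z)\mapsto\tau([p],y,[q],z)$ is a positive semidefinite kernel on the real points where $h\neq0$.
\end{lemma}

\begin{proof}
Put $m=r^2+1$. We claim that
\begin{equation}\label{minor}
\det\big(\tau([p],y_i,[q],z_j)\big)_{i,j=1}^m=0
\end{equation}
for all $y_i,z_j$. This suffices. Indeed, every finite matrix of the kernel is Hermitian by \eqref{conj}. Its principal minors of size greater than $r^2$ vanish by \eqref{minor}, and the others are nonnegative by Lemma~\ref{pos}.

For $\sigma,\pi\in S_m$ join the segments $([p],y_i)$ and $([q],z_j)$ into closed walks as follows: $([p],y_i)$ is followed by $([q],z_{\sigma(i)})$, and $([q],z_j)$ is followed by $([p],y_{\pi(j)})$. Let $t(\sigma,\pi)$ be the product of the values of $\tau$ on these walks. Their total length is $4m\leq n$. The determinant in \eqref{minor} equals
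\[
\sum_\sigma\sgn(\sigma)\,t(\sigma,\sigma^{-1}).
\]

Fix $\sigma$, $\pi$ and a set $J$ of $r+1$ indices. Cut the walks at the symbols $[q]$ preceding $z_j$ for $j\in J$. This produces $r+1$ strings and some uncut walks. Replacing $\sigma$ by $\kappa\sigma$ with $\kappa\in S_J$ reconnects the strings in all possible ways. So Lemma~\ref{frob} gives
\[
\sum_{\kappa\in S_J}\sgn(\kappa)\,t(\kappa\sigma,\pi)=0 .
\]
Thus $t(\cdot,\pi)$ annihilates the two-sided ideal of $\C[S_m]$ generated by an antisymmetrizer on $r+1$ letters. This ideal is the sum of the blocks whose Young diagrams have more than $r$ rows \cite{P}. Hence $t(\cdot,\pi)$ lies in the span $\mathcal R$ of the matrix coefficients of the irreducible representations with at most $r$ rows.

Cutting at $[p]$ shows in the same way that $t(\sigma,\cdot)\in\mathcal R$. Therefore $t\in\mathcal R\otimes\mathcal R$. Let $\phi$ and $\psi$ be matrix coefficients of two irreducible representations. By Schur orthogonality, $\sum_\sigma\sgn(\sigma)\phi(\sigma)\psi(\sigma^{-1})=0$ unless the two diagrams are transposes of each other. A diagram with at most $r$ rows and at most $r$ columns has fewer than $m$ boxes. This proves \eqref{minor}.
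\end{proof}

\begin{theo}\label{main}
Let $h$ be hyperbolic, and suppose that its irreducible factors have multiplicity at most $r$. If $h$ extends to level $4(r^2+1)$, then $K(h)$ is a spectrahedron. Conversely, every spectrahedral cone with $e$ in its interior equals $K(h)$ for some such $h$ and $r$.
\end{theo}

\begin{proof}
A spectrahedral cone with $e$ in its interior is defined by a pencil $L_A$, and $h=\det L_A$ extends to every level. This proves the converse.

Now suppose that $h$ extends to level $4(r^2+1)$. Let $w(y)$ be the vector of all monomials of degree $\deg(h_0)-1$. The vectors $w(y)$ with $y$ real and $h(y)\neq0$ span the whole complex space. Fix an irreducible factor of $h$ and a real regular zero $p$ of it. By Lemma~\ref{rules}(c) there are unique matrices $\Gamma_q$ and $M_p(x)$ with
\begin{align*}
w(y)^T\Gamma_q\,w(z)&=h_0(y)h_0(z)\,\tau([p],y,[q],z),\\
w(y)^TM_p(x)\,w(z)&=-h_0(y)h_0(z)\,\frac{d}{dt}\Big|_{t=0}\tau([p],y,e+tx,z).
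\end{align*}
The matrix $M_p(x)$ is linear in $x$. By Lemma~\ref{rank}, $\Gamma_q\succeq0$ for every real regular zero $q$. For general $x$, equation \eqref{spec} gives
\[
M_p(x)=\sum_j\lambda_j\Gamma_{q_j},\qquad q_j=x-\lambda_je .
\]
By continuity, $M_p$ is a Hermitian pencil and is positive semidefinite on $K(h)$.

Let $z$ be a general real zero of the chosen factor and take $x=z$. By \eqref{orth} we have $\Gamma_{q_j}w(z)=0$ whenever $\lambda_j\neq0$. Hence $M_p(z)w(z)=0$.

Consider the polynomial $u(z)=w(z)^TM_p(e)w(z)$. By homogeneity, Lemma~\ref{rules}(a) and \eqref{orth},
\[
u(p)=h_0'(p)^2\,\tau([p],[p],[p])=h_0'(p)^2\,\tau([p])>0 .
\]
So the chosen factor does not divide $u$. Since $M_p(e)\succeq0$, (H5) yields a dense set of its real zeros $z$ which are general and satisfy $u(z)>0$. For these $z$ and all $t>0$,
\[
w(z)^TM_p(z-te)\,w(z)=-t\,u(z)<0 .
\]

Choose one $p$ for each irreducible factor, and let $D$ be the spectrahedron on which all the $M_p$ are positive semidefinite. We have shown that $K(h)\subseteq D$ and that a dense set of real zeros of $h$ avoids the interior of $D$. So the boundary of $K(h)$ avoids the interior of $D$. By convexity, $D=K(h)$.
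\end{proof}

\begin{cor}\label{maincor}
In the situation of Proposition~\ref{geom}, suppose that the factors of $F_1$ have multiplicity at most $r$. Then $S(k)$ is a spectrahedron whenever $4(r^2+1)k\leq n$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{main} to $F_k$, using Remark~\ref{regroup}.
\end{proof}

\begin{rem}
The polynomial $F_1$ is divisible by the minimal polynomial of $C_S(1)$. So the boundary of $C_S(n)$ has at least $n$ times the degree of the boundary of $C_S(1)$. In the case of equality $r=1$, and $S(k)$ is a spectrahedron for $8k\leq n$.
\end{rem}

\section{Determinantal representations}\label{s5}

In this section we may assume $\deg h\geq2$, since linear forms are trivially determinantal.

\begin{lemma}(Dixon's construction, cf.\ \cite{D,PV})\label{dixon}
Let $h$ be irreducible and hyperbolic of degree $d$. Let $M$ be a $d\times d$ matrix of forms of degree $d-1$. Suppose that $M$ is Hermitian at real points, that $M(e)\succ0$, and that $M$ has rank at most one at the complex zeros of $h$. Then $h=\det L_A$ for some $A\in\S^g(d)$.
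\end{lemma}

\begin{proof}
After a congruence, $M(e)=I$. The Smith form over the local ring at $(h)$ shows that the $k\times k$ minors of $M$ are divisible by $h^{k-1}$. Comparing degrees gives $\det M=h^{d-1}$ and $\adj M=h^{d-2}L$ with $L$ linear. Then $L$ is Hermitian, $L(e)=I$ and $LM=hI$. Hence $\det L=h$.
\end{proof}

\subsection{Level six}

\begin{theo}\label{six}
An irreducible hyperbolic form $h$ of degree $d$ equals $\det L_A$ for some $A\in\S^g(d)$ if and only if it extends to level $6$.
\end{theo}

\begin{proof}
Suppose that $h$ extends to level $6$. Let $p_1,\dots,p_d$ be the zeros of $h$ on $x+\R e$ for a general $x$. The form $h(z)\tau(z,[p_j])$ does not vanish at $z=p_j$, by \eqref{orth}. So by (H5) and Lemma~\ref{pos}(a) there is a real regular zero $p$ with $\tau([p],[p_j])>0$ for all $j$. Put
\[
M_{jk}(z)=h(z)\,\tau([p],[p_j],z,[p_k]).
\]
These are forms of degree $d-1$, and $M$ is Hermitian at real points by \eqref{conj}. Lemma~\ref{rules}(a) and \eqref{orth} give $M_{jk}(e)=\delta_{jk}\tau([p],[p_j])$. Thus $M(e)\succ0$.

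Let $z$ be a complex regular zero. Apply Lemma~\ref{frob} with $r=1$ to
\[
\tau([p],[p_j],[z],[p],[z],[p_k]),
\]
once at $z$ and once at $p$. This gives
\[
\tau([p],[z])\,\tau([p],[p_j],[z],[p_k])=\tau([p],[p_j],[z])\,\tau([p],[z],[p_k]).
\]
The second factor on the left is $M_{jk}(z)/h'(z)$. The first equals $1$ at $z=p$, so it is nonzero on a dense subset of the irreducible hypersurface $h=0$. Hence $M$ has rank at most one there, and Lemma~\ref{dixon} applies. The other implication is clear.
\end{proof}

The pencil can be chosen to represent higher levels as well.

\begin{cor}\label{higher}
Let $F$ be matrix hyperbolic of level $n$ and weight $d$. If $6k\leq n$ and $F_k$ is irreducible, then $F_k=\det L_A$ on $\M(k)$ for some $A\in\S^g(d)$.
\end{cor}

\begin{proof}
Let $k\geq2$. Theorem~\ref{six} and Remark~\ref{regroup}(b) give a linear map $\mathcal L$ from $\He(k)$ to Hermitian matrices with $\mathcal L(E)=I$ and $\det\mathcal L=F_k$.

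The map $\phi(U)=\mathcal L(Ue)$ satisfies $\det(tI+\phi(U))=\det(tI+U)^d$. So it sends projections to projections, and is therefore a Jordan homomorphism. By \cite{JR}, after a unitary change of basis, $\phi(U)=(I_a\otimes U)\oplus(I_b\otimes U^T)$ with $a+b=d$.

Let $x\in\R^{g+1}$ be small. For $v\in\C^k$ the tuples $vv^*\otimes(e\pm x)$ lie in $K(F_k)$ by Proposition~\ref{mult}. So $\pm\mathcal L(vv^*\otimes x)\preceq\phi(vv^*)$, and therefore
\[
\mathcal L(vv^*\otimes x)=\begin{pmatrix}\alpha(v)\otimes vv^*&\gamma(v)\otimes vv^T\\ *&\beta(v)\otimes\ov vv^T\end{pmatrix}.
\]
All entries are sesquilinear forms in $v$. As $k\geq2$, unique factorization in $\C[v,\ov v]$ forces $\alpha$ and $\beta$ to be constant and $\gamma=0$. Thus $\mathcal L(X)=L_B(X)\oplus L_{B'}(X^T)$ for Hermitian tuples $B,B'$. Transposing the second summand does not change the determinant. Take $A=B\oplus B'^{\,T}$.
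\end{proof}

\subsection{Level two}

At level two the Frobenius identity is too long to be useful. We replace it by hyperbolicity at an indefinite Hermitian point.

\begin{theo}\label{two}
Let $h$ be irreducible and hyperbolic of degree $d$. Suppose that the hypersurface $V=\{h=0\}\subseteq\mathbb P^g_\C$ is normal and has a resolution $\widetilde V$ with $H^1(\widetilde V,\OO)=0$. Then $h=\det L_A$ for some $A\in\S^g(d)$ if and only if $h$ extends to level $2$.
\end{theo}

For $g\geq3$ the hypothesis holds whenever $V$ has at most rational singularities, because then $H^1(\widetilde V,\OO)=H^1(V,\OO)=0$. For $g\leq2$ every hyperbolic form is determinantal \cite{HV}.

\begin{proof}
Let $F$ be an extension to level $2$. Write
\[
F\begin{pmatrix}y&b\\c&z\end{pmatrix}=h(y)h(z)-B(y,z;b,c)+O(|b|^2|c|^2).
\]
Here $B$ is bilinear in $(b,c)$ and has bidegree $(d-1,d-1)$ in $(y,z)$. Put
\[
T(y,z)=B(y,z;e,e)=h(y)h(z)\tau(y,z).
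\]
For $z=y$ and $c=b$ the matrix is similar to $(y+b)\oplus(y-b)$. Hence
\begin{equation}\label{diagonal}
B(y,y;b,b)=(\partial_bh(y))^2\qquad\text{if }h(y)=0 .
\end{equation}

\emph{Step 1: $B$ has rank at most one on $V\times V$.}
Let $y$ be a complex regular zero. For real $x,x'$ and complex $v$, interchanging the two columns gives
\[
F\begin{pmatrix}tx&y+tv\\ \ov y+t\ov v&tx'\end{pmatrix}=(-1)^dt^2\big(|\partial_vh(y)|^2-B(y,\ov y;x,x')\big)+O(t^3).
\]
The quadratic form on the right is nonzero, so it is the localization of $F$ at a Hermitian point. By (H2), its restriction to $v=0$ is a nonzero multiple of a form hyperbolic with respect to $(e,e)$. This restriction is bilinear in $(x,x')$. Lemma~\ref{split} now gives
\begin{equation}\label{rankone}
B(y,z;b,c)\,T(y,z)=B(y,z;b,e)\,B(y,z;e,c)
\end{equation}
for $z=\ov y$. As $V$ is irreducible and real, the pairs $(y,\ov y)$ are Zariski dense in $V\times V$. So \eqref{rankone} holds on $V\times V$.

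\emph{Step 2: the divisor of $T$ splits into two conjugate halves.}
Let $U$ be the smooth locus of $V$. By normality, sections of $\OO(k)$ on $U$ are restrictions of forms of degree $k$. We may take $\widetilde V\to V$ to be an isomorphism over $U$. Since $H^1(\widetilde V,\OO)=0$, every line bundle on $\widetilde V\times\widetilde V$ is an exterior tensor product \cite[Exercise III.12.6]{H}. The same then holds on $U\times U$.

Let $D$ be the least effective divisor on $U\times U$ that bounds the poles of all the rational functions $B(y,z;b,e)/T(y,z)$. We have $\ov{B(y,z;b,c)}=B(\ov y,\ov z;\ov c,\ov b)$. So the corresponding divisor for the functions $B(y,z;e,c)/T(y,z)$ is the complex conjugate $\ov D$. By \eqref{rankone},
\[
R=\dv T-D-\ov D
\]
is the greatest common divisor of the sections $B(\cdot,\cdot\,;b,c)$. It is effective, and by \eqref{diagonal} it misses the diagonal.

Write $\OO(R)=\mathcal G_1\boxtimes\mathcal G_2$. Restriction to the diagonal shows that $\mathcal G_1\otimes\mathcal G_2$ is trivial. Restriction to $U\times\{y\}$ and $\{y\}\times U$ gives nonzero sections of $\mathcal G_1$ and $\mathcal G_2$. Their product is a nonzero constant, so both bundles are trivial. Regular functions on $U\times U$ are constant. Hence $R=0$ and $\dv T=D+\ov D$.

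\emph{Step 3: the matrix $M$.}
Let $p_1,\dots,p_d$ be the zeros of $h$ on $x+\R e$ for a general $x$. Consider the real forms
\[
a_j(z)=h(z)\tau([p_j],z)=T(p_j,z)/h'(p_j)
\]
of degree $d-1$. By Lemma~\ref{rules}(a) and \eqref{orth} we have $a_j(e)=1$, and $a_j(p_l)=0$ exactly when $l\neq j$.

Let $D_j$ be the restriction of $D$ to $\{p_j\}\times U$. Then $\dv a_j=D_j+\ov D_j$. Since $\OO(D)$ is an exterior product, the $D_j$ are linearly equivalent. Choose rational functions $\phi_j$ on $V$ with $\dv\phi_j=D_j-D_1$, and put $\phi_j^\#(z)=\ov{\phi_j(\ov z)}$. The section $a_1\phi_j\phi_k^\#$ has the effective divisor $D_j+\ov D_k$. So it is the restriction of a unique form $M_{jk}$ of degree $d-1$. The matrix $M$ is Hermitian at real points and has rank at most one on $V$.

Comparing divisors gives $M_{jj}=c_ja_j$ with constants $c_j\neq0$. At real regular zeros where all terms are defined and nonzero, $|\phi_j|^2=c_ja_j/a_1$. There $a_j/a_1>0$ by Lemma~\ref{pos}(a). So $M_{jj}(e)=c_j>0$.

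For $l\neq j$ the real point $p_l$ lies on $D_j+\ov D_j$, hence on both $D_j$ and $\ov D_j$. So for $j\neq k$ the form $M_{jk}$ vanishes at all $d$ points $p_l$. It therefore vanishes on the projective line through them, and in particular at $e$. Thus $M(e)\succ0$, and Lemma~\ref{dixon} applies.
\end{proof}

\section{Projection number and hyperbolic levels}\label{s6}

\begin{theo}(Free Lax theorem)\label{free}
Let $S\subseteq\S^g$ be closed and matrix convex with $0$ in its interior. The following are equivalent:
\begin{enumerate}[(a)]
\item $S$ is a free spectrahedron.
\item For some $k$ we have $\pz(S)\leq k$, and $C_S(2k)$ is a hyperbolicity cone.
\end{enumerate}
\end{theo}

\begin{proof}
(a)$\implies$(b): Take $k$ to be the size of a defining pencil.

(b)$\implies$(a): Write $C=C_S$ and take $F$ from Proposition~\ref{geom}. By compactness of $S^\circ(k)$, a point $X\in C(n)$ is a boundary point if and only if $L_A(X)$ is singular for some $A\in S^\circ(k)$. Let $\Omega_s$ be the set of points in $\partial C(s)$ all of whose proper compressions are interior points. It is relatively open in $\partial C(s)$.

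By compressing to the support of a kernel vector, we see that every boundary point has a compression in some $\Omega_s$, and that $\Omega_s=\emptyset$ for $s>k$. In the same way, each $X\in\partial C(s)$ makes $L_A(X)$ singular for some $A\in S^\circ(s)$.

We prove the following by downward induction on $s$:
\[
\text{there is }B\in S^\circ\text{ such that }L_B\text{ is singular on }\Omega_t\text{ for all }t\geq s .
\]
For $s=1$ this shows that $L_B$ is singular at every boundary point of every $C(n)$. So $L_B$ defines $C$, and (a) follows.

The case $s=k+1$ is trivial. Let $s\leq k$ and suppose that $B$ works for $s+1$. A boundary point $X$ with $L_B(X)\succ0$ has no compression in $\Omega_t$ for $t>s$. Hence
\begin{equation}\label{small}
X\in\partial C(n),\ L_B(X)\succ0\quad\implies\quad L_A(X)\text{ is singular for some }A\in S^\circ(s).
\end{equation}
Put $\Omega=\{p\in\Omega_s\mid L_B(p)\succ0\}$. The regular zeros of $F_s$ are dense in $\Omega$. Fix such a point $p$, and fix $A(p)\in S^\circ(s)$ such that $L_{A(p)}(p)$ is singular.

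We will show that $L_{A(p)}$ is singular on a neighborhood of $p$ in $\partial C(s)$. Then $\det L_{A(p)}$ is divisible by the irreducible factor of $F_s$ that vanishes at $p$. There are finitely many factors. Adding finitely many direct summands $A(p)$ to $B$ therefore completes the induction.

\emph{Step 1: $A(p)$ is unique up to unitary equivalence.}
Let $A\in S^\circ(s)$, and let $v=\sum_\alpha v_\alpha\otimes e_\alpha$ be a nonzero kernel vector of $L_A(p)$, where the $e_\alpha$ are the unit vectors of $\C^s$. Since $p\in\Omega_s$, the matrix $V=(v_1\ \dots\ v_s)$ is invertible. The functional $X\mapsto v^*L_A(X)v$ supports $C(s)$ at the smooth boundary point $p$. So it is determined up to a positive scalar, and so is the tuple $(V^*V,V^*AV)$. Finally, $A$ is unitarily equivalent to $(V^*V)^{-1/2}V^*AV(V^*V)^{-1/2}$.

\emph{Step 2: a direction that leaves the cone.}
Let $\mu$ be the multiplicity of the factor of $F_s$ vanishing at $p$, and let $q\in\partial C(s)$ be close to $p$. By Proposition~\ref{mult} and (H2), the localization $P_q$ of $F_{2s}$ at $p\oplus q$ has degree $2\mu$. So it depends continuously on $q$. Put
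\[
b=\begin{pmatrix}0&E_s\\E_s&0\end{pmatrix}.
\]
The tuple $p\oplus p+t(E+b)$ is unitarily equivalent to $(p+2tE_s)\oplus p$. Hence $P_p(E+b)=0$. As $P_p(E)\neq0$, we get $P_q(E+b)\neq P_q(E)$ for $q$ close to $p$.

Suppose that $b\in K(P_q)$. Conjugation by $\diag(I,-I)$ gives $-b\in K(P_q)$. Then all roots of $P_q(b+tE)$ are zero and $P_q(E+b)=P_q(E)$, a contradiction. Thus $b+\eta E\notin K(P_q)$ for some $\eta>0$. By (H2),
\[
p\oplus q+t(b+\eta E)\notin C(2s)\qquad\text{for all }t>0 .
\]

\emph{Step 3: one pencil is singular at both $p$ and $q$.}
Let $u_t$ be the least number such that $X_t=p\oplus q+tb+u_tE\in C(2s)$. Since $E+b\in C(2s)$, we have $\eta t<u_t\leq t$. For small $t$ we have $L_B(X_t)\succ0$. So \eqref{small} gives $A_t\in S^\circ(s)$ and a unit vector $v_t=(v_t',v_t'')$ in the kernel of $L_{A_t}(X_t)$. Then
\[
0=v_t^*L_{A_t}(p\oplus q)v_t+2t\operatorname{Re}\langle v_t',v_t''\rangle+u_t ,
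\]
and so $2\operatorname{Re}\langle v_t',v_t''\rangle\leq-\eta$. Let $t\to0$ along a subsequence on which $A_t$ and $v_t$ converge. We obtain $A\in S^\circ(s)$ and vectors $v',v''$, both nonzero, with $L_A(p)v'=0$ and $L_A(q)v''=0$. By Step 1, $L_{A(p)}(q)$ is singular.
\end{proof}

\section{Examples and open questions}\label{s7}

\begin{exar}
No fixed level can replace $6$ in Theorem~\ref{six} if multiple factors are allowed. Given $n$, let $g=2n^2+2$. Then
\[
h=(x_0^2-x_1^2-\dots-x_g^2)^{2^{n^2-1}}
\]
extends to level $n$ but is not of the form $\det L_A$.
\end{exar}

\begin{proof}
Let $\gamma_1,\dots,\gamma_g$ be the Hermitian generators of the complex Clifford algebra in its regular representation, which has size $2^g$. Let $X\in\He(n)$. The matrices $X_1,\dots,X_g$ span a real space of dimension at most $n^2$. So after an orthogonal change of generators, $L_\gamma(X)$ involves only $n^2$ of them. The Clifford algebra is free of rank $N=2^{g-n^2}$ over the subalgebra they generate. Thus every eigenvalue of $L_\gamma(X)$ has multiplicity divisible by $N$. It follows that $\det L_\gamma=G^N$ on $\M(n)$ with $G(E)=1$. By Remark~\ref{regroup}(a), $G$ is matrix hyperbolic, and $G_1=h$.

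If $h=\det L_A$, then $(\sum_{i=1}^g x_iA_i)^2=(\sum_{i=1}^g x_i^2)I$. So the $A_i$ are $g$ anticommuting unitaries of size $2^{n^2}$. Such matrices have size at least $2^{g/2}$, a contradiction (cf.\ \cite{NT}).
\end{proof}

\begin{exar}
Let $h$ be hyperbolic of degree at least $2$, and suppose that it defines a smooth hypersurface in $\mathbb P^g_\C$ with $g\geq4$. Determinantal hypersurfaces of this dimension are singular. So by Theorem~\ref{two}, $h$ does not extend even to level $2$. Nevertheless $K(h)$ is a spectrahedron by \cite{KN}. The converse in Theorem~\ref{main} must therefore allow polynomials other than the minimal one.
\end{exar}

\begin{exar}
Let $K$ be a hyperbolicity cone which is not a spectrahedron, as in \cite{O1,O2}. Suppose that $C_S(1)=K$ and that $C_S(n)$ is a hyperbolicity cone, with $n\geq4$. By Corollary~\ref{maincor}, the polynomial $F_1$ has a factor of multiplicity greater than $\sqrt{n/4-1}$.
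\end{exar}

Two questions remain open. We do not know whether the level in Theorem~\ref{main} can be chosen independently of $r$. We also do not know whether level $2$ suffices in Theorem~\ref{six} for arbitrary singularities.

\end{document}
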